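# Subgraph formulas for all coefficients of the colored Jones polynomial of alternating links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasbach and Lin expressed the first three coefficients of the colored Jones polynomial of an alternating knot by counting subgraphs of a checkerboard graph. Garoufalidis, Norin and Vuong found the fourth stable coefficient and conjectured a product formula governing all stable coefficients. We prove a stronger form of their conjecture, together with a version for every individual color. We also determine the first eight stable coefficients explicitly, for all $A$-adequate links.

## 1. Introduction

### Conventions

Graphs are finite, planar and loopless. They may have multiple edges unless called simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges. The subgraph induced on a vertex set $U$ is $G[U]$, and $[H](G)$ is the number of sets $U$ with $G[U]\cong H$.

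A *block* is a connected graph with at least one edge and no cut vertex. An *atom* is a simple block that cannot be disconnected by deleting the vertices of a complete subgraph. We identify an edge set $S$ with the subgraph formed by these edges and their endpoints. Its rank $r(S)$ is the largest number of edges of a forest in $S$, and $b(S)$ is its number of blocks.

Let $D$ be a connected link diagram. Its $A$-graph has a vertex for each circle of the all-$A$ state and an edge for each crossing. The diagram is *$A$-adequate* if this graph has no loops. Identifying parallel edges gives the *reduced* $A$-graph. A reduced alternating diagram is $A$-adequate, and its $A$-graph is a checkerboard graph.

Put $q=A^{-4}$. Take the colored Jones polynomial for the $N$-dimensional representation, normalized to be $1$ on the unknot, and divide it by its term of highest degree in $A$. For $A$-adequate $D$ this gives $\hat J_N(D)\in 1+q\mathbb Z[q]$. Taking mirror images transfers every result below to the other end of the polynomial and the $B$-graph.

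### Previous results

Let $G$ be the reduced $A$-graph and $\beta=e(G)-v(G)+1$. Dasbach and Lin [DL] proved, for alternating knots and $N\ge3$, that
$$\hat J_N\equiv(1-q)^\beta(1-q^2)^{[K_3](G)}\pmod{q^3},$$
with a separate formula for $N=2$.

They predicted that every coefficient stabilizes. This was proved by Armond [Ar] for $A$-adequate links, and by Garoufalidis and Lê [GL] for alternating links. Armond and Dasbach [AD2] showed that the limit depends only on the abstract graph $G$. Thus there is a series $\Phi_G$, the *tail*, with
$$\hat J_N(D)\equiv\Phi_G\pmod{q^N}.\tag{1}$$
Garoufalidis and Lê also proved higher-order stability for alternating links, and expressed $\Phi_G$ as a sum over integer labelings of all vertices and faces of $G$.

The best extension of the Dasbach–Lin formulas that I know of is due to Garoufalidis, Norin and Vuong [GNV]. Write
$$\Phi_G=(1-q)^\beta\prod_{k\ge2}(1-q^k)^{\gamma_k(G)}.$$
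They proved $\gamma_3=[K_3]-[C_4]+2[K_4]$, where $C_\ell$ is the $\ell$-cycle. This determines the fourth coefficient. They conjectured formulas for $\gamma_4$ and $\gamma_5$ from computer data (Conjecture 1.5). They also conjectured that each $\gamma_k$ is an integer linear combination of the counts $[H]$, where $H$ has at most $k+1$ vertices and is not a sum along a vertex or an edge (Conjectures 1.7 and 1.8).

### New results

The first theorem covers every coefficient in every color, including those outside the stable range.

**Theorem A.** For every $N\ge2$ and every block $H$ there is a series $\Psi_{H,N}\in1+q^{v(H)-1}\mathbb Z[[q]]$ with the following property. If $D$ is a connected, $A$-adequate alternating diagram with unreduced $A$-graph $G$, then
$$\hat J_N(D)=\Big(\frac{1-q^N}{1-q}\Big)^{v(G)-1}\prod_{H\text{ block}}\Psi_{H,N}^{\,[H](G)}.$$

**Theorem B.** For every atom $H$ there is a series $\Psi_H\in1+q^{v(H)-1}\mathbb Z[[q]]$ such that, for every connected simple graph $G$,
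$$\Phi_G=(1-q)^\beta\prod_{H\text{ atom},\ v(H)\ge3}\Psi_H^{\,[H](G)}.$$
Consequently $\gamma_k$ is an integer linear combination of the $[H]$ with $H$ an atom and $v(H)\le k+1$.

This proves Conjectures 1.7 and 1.8 of [GNV]. It is stronger than conjectured, since graphs with a separating triangle also drop out.

Theorem B also reduces their Conjecture 1.5 to graphs with at most six vertices, for which they checked it by computer. Indeed, a linear combination of counts $[H]$ is determined by its values on those same graphs $H$. We do not use their computation anywhere below.

The remaining two theorems give explicit values. For a simple block $B$ put
$$\nu(B)=\sum_{\{x,y\}\subset V(B)}\binom{c(B-x-y)}2,$$
where $c$ counts connected components.

**Theorem C.** There are series $w(B)$, one for each simple block, such that every connected simple graph $G$ satisfies
$$(1-q)^{v(G)-1}\Phi_G=\sum_{S\subset E(G)}\ \prod_{B\text{ a block of }S}w(B).$$
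We have $w(K_2)=-q$, and in general
$$w(B)=(-1)^{e(B)}q^{v(B)-1}\Big((1+q)^{2-v(B)}+\nu(B)q^3+O(q^4)\Big).$$

**Theorem D.** For a connected simple graph $G$ put
$$Y_G=\sum_{S\subset E(G)}(-1)^{|S|}q^{r(S)}(1+q)^{b(S)-r(S)}.$$
Let $\tau,\sigma,\mu$ be the numbers of induced copies of $K_3$, $C_4$ and $K_4^-$, where $K_4^-$ is $K_4$ minus an edge. Let $\eta=\sum_B(-1)^{e(B)}\nu(B)$, summed over all five-vertex subgraphs $B$ of $G$ that are blocks, induced or not. Then
$$\Phi_G\equiv\frac{Y_G}{(1-q)^{v(G)-1}}\Big(1+(2\sigma+\mu-\tau)q^6+(6\sigma+4\mu-2\tau+\eta)q^7\Big)\pmod{q^8}.$$

By (1), this gives the first $\min(N,8)$ coefficients of $\hat J_N(D)$ for every connected $A$-adequate diagram.

The logarithmic expansion in §3 is the classical cluster expansion, in the form used for the chromatic polynomial by Tutte [Tu] and Biggs [Bi]. It applies here because of a rank estimate (Lemma 2), which refines the circle counts of [DL] and [Ar]. Theorems C and D come from applying the expansion a second time, after peeling one strand off each state circle.

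## 2. Networks

Put $s=-A^{-2}$, so that $q=s^2$, and let $R=\mathbb Z[[q]]$. We work over $\mathbb Q((s))$, and $O(q^k)$ denotes an element of $q^k\mathbb Q[[q]]$. A circle has bracket $\delta=s^{-1}(1+q)$.

Let $h_1,\dots,h_{m-1}$ be the cup-cap generators of the Temperley–Lieb algebra $TL_m$, and let $f_m$ be the Jones–Wenzl idempotent. We use its standard properties [Li]. It is killed by each $h_i$, absorbs smaller idempotents, and is invariant under reflections. Its closure is
$$\Delta_m=s^{-m}\frac{1-q^{m+1}}{1-q},$$
and closing all but $k$ strands gives $(\Delta_m/\Delta_k)f_k$. For $m\ge 2$,
$$f_m=f_{m-1}-\frac{\Delta_{m-2}}{\Delta_{m-1}}f_{m-1}h_{m-1}f_{m-1},\qquad \frac{\Delta_{m-2}}{\Delta_{m-1}}\in s(1+qR).\tag{2}$$

For $a,b\ge0$ put $F=f_a\otimes f_b$ and $\mathcal A_{a,b}=F\cdot TL_{a+b}\cdot F$. For $0\le k\le\min(a,b)$, let $M_k$ be the diagram with $k$ nested caps and $k$ nested cups centered between positions $a$ and $a+1$, and all other strands vertical. It is a product of $k^2$ generators, which include $h_a$ if $k\ge1$.

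Set $E_k=FM_kF$, so $E_0=F$. Any diagram other than the $M_k$ has an arc returning to one of the four idempotents. Hence the $E_k$ span $\mathcal A_{a,b}$, and every element of $\mathcal A_{a,b}$ is invariant under top–bottom reflection.

A *labeled graph* $\Gamma$ is a graph embedded in $S^2$, with a size $n_x\ge0$ at each vertex and a label $X_\varepsilon\in\mathcal A_{n_x,n_y}$ on each edge $\varepsilon=xy$. Its *network* is built as follows.

- Around each vertex $x$, draw $n_x$ concentric circles carrying $f_{n_x}$.
- Along each edge $\varepsilon=xy$, pull the two bundles together until they run side by side, transverse to the edge, and insert $X_\varepsilon$ there.

In the box containing $X_\varepsilon$, strands $n_x$ and $n_x+1$ belong to the outermost circles around $x$ and $y$. Let $\langle\Gamma\rangle$ be the bracket of the network, with the empty diagram valued $1$, and put
$$\operatorname{ev}(\Gamma)=\langle\Gamma\rangle\Big/\prod_x\Delta_{n_x}.$$
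This is linear in each label. Deleting an edge labeled $F$, or an isolated vertex, does not change it.

**Lemma 1.** The value $\operatorname{ev}(\Gamma)$ is the product of the values of the blocks of $\Gamma$, and it does not depend on the embedding.

*Proof.* The bracket is multiplicative over components. At a cut vertex $x$, choose a simple closed curve that meets $\Gamma$ only at $x$ and divides it into $\Gamma_1$ and $\Gamma_2$, each with at least one edge. The part of the network on either side lies in $f_{n_x}TL_{n_x}f_{n_x}$, so it is a multiple of $f_{n_x}$. Hence $\langle\Gamma\rangle\Delta_{n_x}=\langle\Gamma_1\rangle\langle\Gamma_2\rangle$. The first assertion follows by induction.

By Whitney's theorem [MT, §2.6], two embeddings of a block are related by homeomorphisms of $S^2$ and flips. A flip reflects a disc whose boundary meets the graph only at two vertices $x,y$, keeping these vertices fixed. The part of the network in that disc lies in $\mathcal A_{n_x,n_y}$, so the reflection does not change it. ∎

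We use the expansion of a cabled crossing due to Yamada [Ya]; see also [H2]. Take an $n$-cabled crossing with $f_n$ on its four ends, placed so that its $A$-smoothing is the identity. It equals $A^{n^2}X^{(n)}$, where
$$X^{(n)}=\sum_{k=0}^nc_kE_k,\qquad c_k=(-1)^ks^{k^2}\binom nk_q.\tag{3}$$
Here $\binom nk_q=(q)_n/((q)_k(q)_{n-k})$ and $(q)_m=\prod_{j=1}^m(1-q^j)$.

## 3. The rank estimate and the logarithmic expansion

**Lemma 2.** Suppose each edge $\varepsilon\in S$ has label $s^{k_\varepsilon^2}E_{k_\varepsilon}$ with $k_\varepsilon\ge1$, and all other edges have label $F$. Then $\operatorname{ev}(\Gamma)\in q^{r(S)}R$.

*Proof.* By (2), each $f_m$ is an $R$-linear combination of words in the letters $sh_i$. So the label on $\varepsilon=xy\in S$ is an $R$-linear combination of such words, each containing the letter $sh_{n_x}$.

Expand all boxes of the network in this way, and consider a term with $\ell$ letters in total. Its diagram arises from the original $c=\sum_xn_x$ circles by $\ell$ disjoint band surgeries, which may be performed in any order. Each surgery takes place in the sphere, so it changes the number of circles by $\pm1$.

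Choose a forest in $S$ with $r=r(S)$ edges. For each of its edges $xy$, choose one occurrence of $sh_{n_x}$ in the corresponding word. That band joins the outermost circles around $x$ and $y$. Perform these $r$ surgeries first. Since the edges form a forest, each surgery merges two circles.

The final number of circles is therefore $c'=(c-r)+(\ell-r)-2j$ for some integer $j\ge0$. The term is an element of $R$ times
$$s^\ell\delta^{c'}=s^{-c}q^{r+j}(1+q)^{c'}.$$
Dividing by $\prod_x\Delta_{n_x}\in s^{-c}(1+qR)$ proves the lemma. ∎

Say that a label has *depth* $d\ge0$ if it has the form
$$F+q^d\sum_{k\ge1}\lambda_ks^{k^2}E_k,\qquad\lambda_k\in R.$$
By (3), $X^{(n)}$ has depth $0$. By (2), so does $f_m\in\mathcal A_{m-1,1}$.

Fix a labeled graph whose labels $X_\varepsilon$ have depths $d_\varepsilon$. For an edge set $S$, let $Z(S)$ be the value of $\operatorname{ev}$ on the labeled subgraph $S$. Let $w(S)$ be its value when each label $X_\varepsilon$ is replaced by $X_\varepsilon-F$. Put
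$$\rho(S)=r(S)+\sum_{\varepsilon\in S}d_\varepsilon.$$
Linearity and Lemma 2 give
$$Z(T)=\sum_{S\subset T}w(S),\qquad w(\emptyset)=1,\qquad w(S)\in q^{\rho(S)}R.\tag{4}$$
In particular $Z(T)\in1+qR$. Define
$$\kappa(S)=\sum_{T\subset S}(-1)^{|S\setminus T|}\log Z(T),\qquad\text{so that}\qquad\log Z(T)=\sum_{S\subset T}\kappa(S).\tag{5}$$

**Lemma 3.**

(a) $\kappa(S)=0$ unless $S$ is a block.

(b) $\kappa(S)=O(q^{\rho(S)})$.

(c) If $S$ is a cycle, then $\kappa(S)=w(S)+O(q^{\rho(S)+1})$.

*Proof.* (a) Clearly $\kappa(\emptyset)=0$. Suppose $S$ has several blocks $B$. For $T\subset S$, Lemma 1 gives $\log Z(T)=\sum_B\log Z(T\cap B)$. Each summand is independent of some edge of $S$, so its alternating sum over $T$ vanishes.

(b) Take the logarithm of (4) and group the terms by the union of the sets involved. Comparison with (5) gives
$$\kappa(S)=\sum_{m\ge1}\frac{(-1)^{m-1}}m\sum_{\substack{S_1\cup\dots\cup S_m=S\\ S_i\ne\emptyset}}w(S_1)\cdots w(S_m).$$
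The sum converges $q$-adically because $\rho(S_i)\ge1$. Rank is subadditive, so $\sum_i\rho(S_i)\ge\rho(S)$ in every term.

(c) Consider a term with $m\ge2$. If some $S_i$ equals $S$, then $\sum_i\rho(S_i)>\rho(S)$. Otherwise every $S_i$ is a forest, so $\sum_ir(S_i)\ge|S|=r(S)+1$, with the same conclusion. ∎

## 4. Proof of Theorem A

Let $n=N-1$. Give every vertex of a graph $G$ size $n$ and every edge the label $X^{(n)}$. Denote the resulting quantities by $Z_n,w_n,\kappa_n$. By Lemma 1 they depend only on abstract graphs.

Let $D$ be a connected alternating diagram with loopless $A$-graph $G$. Its $A$-circles bound the checkerboard regions of one color. Hence the bracket of $D$ cabled with $f_n$ is $A^{n^2e(G)}\Delta_n^{v(G)}Z_n(G)$. Dividing by $\Delta_n$ and normalizing gives
$$\hat J_N(D)=\Big(\frac{1-q^N}{1-q}\Big)^{v(G)-1}Z_n(G).\tag{6}$$

For any graph $H$ define
$$\Psi_{H,N}=\prod_{U\subset V(H)}Z_n(H[U])^{(-1)^{v(H)-|U|}}\in1+qR.\tag{7}$$
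Möbius inversion gives
$$Z_n(G)=\prod_{U\subset V(G)}\Psi_{G[U],N}.\tag{8}$$

Substituting (5) into the logarithm of (7) shows that $\log\Psi_{H,N}$ is the sum of $\kappa_n(S)$ over the edge sets $S$ that cover every vertex of $H$. By Lemma 3(a), only blocks $S$ contribute.

If $H$ is not a block, it has no spanning subgraph that is a block, so $\Psi_{H,N}=1$. If $H$ is a block, every contributing $S$ has rank $v(H)-1$. Lemma 3(b) then gives $\Psi_{H,N}\in1+q^{v(H)-1}R$. Equations (6) and (8) complete the proof. ∎

## 5. Proof of Theorem B

Every connected graph is the $A$-graph of an alternating diagram. By (1), (6) and multiplicativity over components, the $q$-adic limit $Z_\infty(G)=\lim_nZ_n(G)$ exists for every $G$. For connected simple $G$,
$$Z_\infty(G)=(1-q)^{v(G)-1}\Phi_G.\tag{9}$$

We use the following theorem of Armond [Ar, Theorem 5], also stated in [AD2, §3]. In an $A$-adequate diagram cabled with $f_n$, replace each cabled crossing by $f_{2n}$, placed across the two bundles of its $A$-smoothing. Up to a signed monomial, this preserves the first $n+1$ coefficients of the bracket as a series in $q$. Thus $Z_\infty$ may be computed using the labels $f_{2n}$ in place of $X^{(n)}$, normalizing the results to have constant term $1$.

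The edge case of the next lemma is in [AD1]. The argument is standard for spin networks; compare [H1].

**Lemma 4.** Let $G=G_1\cup G_2$ be simple, with $K=G_1\cap G_2$ a complete graph on at most three vertices. If $K$ is a triangle, assume that it bounds a face in some embedding of each $G_i$. Then
$$Z_\infty(G)Z_\infty(K)=Z_\infty(G_1)Z_\infty(G_2).$$

*Proof.* If $v(K)\le1$, apply Lemma 1. Otherwise label all edges by $f_{2n}$. If $K$ is an edge, double it; this changes no value, since $f_{2n}^2=f_{2n}$.

Now $K$ is a cycle of length two or three that bounds a face of each $G_i$. Embed $G$ with $G_1$ on one side of $K$ and $G_2$ on the other. The curve $K$ meets the network only along two or three idempotents $f_{2n}$.

In a disc with these idempotents on its boundary, exactly one crossingless matching has no arc returning to the same idempotent. It is the matching that appears when the disc is a face. So the side containing $G_i$ equals a scalar $\alpha_i$ times this matching. Therefore $\langle G_i\rangle=\alpha_i\langle K\rangle$ and $\langle G\rangle=\alpha_1\alpha_2\langle K\rangle$. Normalize and let $n\to\infty$. ∎

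Put $\Psi_H=\lim_N\Psi_{H,N}$, which exists by (7). It lies in $1+q^{v(H)-1}R$ when $H$ is a block, and equals $1$ otherwise. Also $\Psi_{K_2}=1-q$, because $\Phi_{K_2}=1$. By (8) and (9), it remains to prove that $\Psi_H=1$ when $H$ is a simple block but not an atom.

Choose a smallest complete subgraph $K$ such that $H-K$ is disconnected. By minimality, every vertex of $K$ has a neighbor in every component of $H-K$. Since $H$ has no $K_5$ minor, $v(K)\le3$. If $v(K)=3$, then $H-K$ has exactly two components, since $H$ has no $K_{3,3}$ minor.

Let $C$ be one component, and put $H_1=H[V(K)\cup V(C)]$ and $H_2=H-C$. If $K$ is a triangle, each $H_i-K$ is connected, so $K$ bounds a face of $H_i$. Lemma 4 therefore applies to every induced subgraph of $H$:
$$Z_\infty(H[U])=\frac{Z_\infty(H[U\cap V(H_1)])\;Z_\infty(H[U\cap V(H_2)])}{Z_\infty(H[U\cap V(K)])}.$$
Each of the three factors is independent of whether $U$ contains some particular vertex. So each cancels in the alternating product (7), and $\Psi_H=1$.

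Finally, write each remaining $\Psi_H$ uniquely as $\prod_{k\ge v(H)-1}(1-q^k)^{m_k(H)}$ with $m_k(H)\in\mathbb Z$. Then $\gamma_k=\sum_Hm_k(H)[H]$. ∎

## 6. Proof of Theorem C

The limit $w(S)=\lim_nw_n(S)$ exists, by Möbius inversion of (4). The expansion in Theorem C follows from (4), (9) and Lemma 1. Also $w(K_2)=Z_\infty(K_2)-1=-q$. It remains to evaluate $w(B)$ when $v(B)\ge3$.

### Peeling

Let $B$ be a simple block with at least three vertices, embedded in $S^2$. Each face is bounded by a cycle. Form a simple graph $\hat B$ by adding a vertex in each face and joining it to all vertices of that face. Call the $2e(B)$ new edges *corner edges*, and the others *old edges*.

**Lemma 5.** Give $B$ sizes $n_x\ge1$ and labels $E_{k_\varepsilon}$ with all $k_\varepsilon\ge1$. Label $\hat B$ as follows:

- an old vertex $x$ has size $n_x-1$, and a face vertex has size $1$;
- an old edge $\varepsilon$ has label $E_{k_\varepsilon-1}$;
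- a corner edge at $x$ has label $f_{n_x}\in\mathcal A_{n_x-1,1}$.

Then $\langle B\rangle=\langle\hat B\rangle$.

*Proof.* The network of $B$ has $M_{k_\varepsilon}$ at each edge and one $f_{n_x}$ at each corner at $x$. At $\varepsilon=xy$, the innermost cap and cup of $M_{k_\varepsilon}$ join the outermost strands of $x$ and $y$, one on each side of the edge. What remains in the box is $M_{k_\varepsilon-1}$.

In each face, these caps and cups combine with the outermost strands at the corners to form one circle. Regard it as the circle around the new face vertex. At a corner at $x$, it passes through $f_{n_x}$ together with the remaining $n_x-1$ strands around $x$. Since $f_{n_x}$ absorbs $f_{n_x-1}$, this is the network of $\hat B$. ∎

Apply this first to a cycle of length $\ell\ge3$, with positive sizes and all labels $E_1$. All labels of the peeled graph have depth $0$, so its normalized value is $1+O(q)$ by (4). Hence
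$$\operatorname{ev}(C_\ell;E_1,\dots,E_1)=\delta^2\prod_x\frac{\Delta_{n_x-1}}{\Delta_{n_x}}\,(1+O(q))=s^{\ell-2}(1+O(q)).\tag{10}$$

Now let $B$ have $v$ vertices and $e$ edges, hence $2-v+e$ faces, and take $n\ge6$. The labels defining $w_n(B)$ are $\sum_{k\ge1}c_kE_k$. By Lemma 5 and linearity,
$$w_n(B)=c_1^{\,e}\Big(\frac{\Delta_{n-1}}{\Delta_n}\Big)^v\delta^{\,2-v+e}\operatorname{ev}(\hat B).$$
Here the corner edges have label $f_n$, of depth $0$. The old edges have label
$$X'=\sum_{k\ge0}\frac{c_{k+1}}{c_1}E_k=F+\sum_{k\ge1}(-q)^k\,\frac{\binom n{k+1}_q}{\binom n1_q}\,s^{k^2}E_k,\tag{11}$$
which has depth $1$.

Up to factors $1+O(q^4)$, we have $c_1=-s/(1-q)$ and $\Delta_{n-1}/\Delta_n=s$. Therefore
$$w_n(B)=(-1)^eq^{v-1}\frac{(1+q)^{2-v+e}}{(1-q)^e}\operatorname{ev}(\hat B)\,(1+O(q^4)).\tag{12}$$

### Expanding the peeled graph

We compute $\operatorname{ev}(\hat B)$ modulo $q^4$ by applying (5) and Lemma 3 to $\hat B$. Here $\rho(S)$ is $r(S)$ plus the number of old edges in $S$, and only blocks with $\rho(S)\le3$ contribute. The graph $\hat B$ is simple, and its corner edges form a bipartite graph. So there are exactly four kinds of contributing blocks.

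1. **A corner edge.** It contributes the factor
$$\exp\kappa=\frac{\Delta_n}{\Delta_{n-1}\delta}=\frac1{1+q}+O(q^4).$$

2. **An old edge.** By the partial closure formula, a single edge labeled $E_k$ has normalized value $1/\Delta_k$. The terms of (11) with $k\ge2$ thus contribute $O(q^5)$, and
$$\exp\kappa=1-\frac{q^2}{(1-q^2)(1+q)}+O(q^4)=1-q^2+q^3+O(q^4).$$

3. **A 4-cycle of corner edges.** By (2), $f_n-F=-s(1+O(q))E_1$. Lemma 3(c) and (10) give $\kappa=q^3+O(q^4)$.

4. **A triangle with one old edge and two corner edges.** The $k=1$ term of (11) is $-qs(1+O(q))E_1$. The terms with $k\ge2$ contribute $O(q^4)$ by Lemma 2. Lemma 3(c) and (10) give $\kappa=-q^3+O(q^4)$.

Let $Q$ and $T$ be the numbers of blocks of the third and fourth kinds. Then
$$\operatorname{ev}(\hat B)\equiv(1+q)^{-2e}(1-q^2+q^3)^e\big(1+(Q-T)q^3\big)\pmod{q^4}.$$
Substituting in (12) gives
$$w_n(B)=(-1)^eq^{v-1}\Big((1+q)^{2-v}+(e+Q-T)q^3+O(q^4)\Big).\tag{13}$$

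It remains to show that $e+Q-T=\nu(B)$. For a pair $\{x,y\}$ of vertices of $B$, let $\varphi$ be the number of faces containing both. Let $\alpha$ be $1$ if they are adjacent and $0$ otherwise. Then
$$e+Q-T=\sum_{\{x,y\}}\Big(\alpha+\binom\varphi2-\alpha\varphi\Big)=\sum_{\{x,y\}}\binom{\varphi-\alpha}2.$$

Deleting $x$ and $y$ removes $\deg x+\deg y-\alpha$ edges. If $\varphi\ge1$, it merges $\deg x+\deg y-\varphi$ faces into one, so Euler's formula gives $c(B-x-y)=\varphi-\alpha$. If $\varphi=0$, then $\alpha=0$, and $\deg x+\deg y$ faces merge into two, so $c(B-x-y)=1$. In both cases the summand equals $\binom{c(B-x-y)}2$.

Letting $n\to\infty$ in (13) proves Theorem C. ∎

Theorem C and Lemma 3(c) give $\Psi_{C_\ell}=1+(-1)^\ell q^{\ell-1}+O(q^\ell)$. So the bound $k+1$ in Theorem B is sharp for every $k\ge2$.

## 7. Proof of Theorem D

We need the tails of the four simple blocks with three or four vertices. The known tails of the $(2,3)$ and $(2,4)$ torus links [AD1], together with Lemma 4, give
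$$\Phi_{K_3}=(q)_\infty,\qquad\Phi_{C_4}=\sum_{m\ge0}(-1)^mq^{m(m+1)/2},\qquad\Phi_{K_4^-}=(q)_\infty^2.$$

The network of $K_4$ with labels $f_{2n}$ is the tetrahedral spin network with all colors $2n$. Writing $[j]=(A^{2j}-A^{-2j})/(A^2-A^{-2})$, its value is [MV]
$$\pm\frac{[n]!^{12}}{[2n]!^6}\sum_{m=0}^n\frac{(-1)^m[4n-m+1]!}{[n-m]!^4\,[m]!^3}.$$
Dividing by $\Delta_n$, normalizing and letting $n\to\infty$ gives (compare [H1])
$$\Phi_{K_4}=(q)_\infty^3\sum_{m\ge0}\frac{(-1)^mq^{m(3m+1)/2}}{(q)_m^3}.$$

Listing edge subsets gives
$$\begin{aligned}
Y_{K_3}&=1-3q+3q^2-\frac{q^2}{1+q},\\
Y_{C_4}&=1-4q+6q^2-4q^3+\frac{q^3}{(1+q)^2},\\
Y_{K_4^-}&=1-5q+10q^2-8q^3-\frac{2q^2(1-2q)}{1+q},\\
Y_{K_4}&=1-6q+15q^2-16q^3-\frac{4q^2(1-3q)}{1+q}-\frac{2q^3}{(1+q)^2}.
\end{aligned}$$
Expanding these and using (9), we obtain the following table.

| $G$ | Coefficients of $q^0,\dots,q^7$ in $Z_\infty(G)$ | $Z_\infty(G)-Y_G \bmod q^8$ |
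|---|---|---|
| $K_3$ | $1,-3,2,1,-1,1,-2,2$ | $-q^6+q^7$ |
| $C_4$ | $1,-4,6,-3,-2,3,-2,3$ | $2q^6-2q^7$ |
| $K_4^-$ | $1,-5,8,-2,-6,6,-7,11$ | $-q^6+5q^7$ |
| $K_4$ | $1,-6,11,-2,-12,10,-12,22$ | $-4q^6+16q^7$ |

For a simple block $B$ put
$$y(B)=(-1)^{e(B)}q^{v(B)-1}(1+q)^{2-v(B)},\qquad d(B)=w(B)-y(B).$$
Then $Y_G$ is the sum in Theorem C with $w$ replaced by $y$. We have $d(K_2)=0$, and $d(K_3)=Z_\infty(K_3)-Y_{K_3}=O(q^6)$ by the table. For all larger blocks, $d(B)=O(q^6)$ by Theorem C.

Substitute $w=y+d$ in Theorem C and work modulo $q^8$. A term containing $d(B)$ survives only if $S=B$, or if $S$ has just one other block and that block is a single edge. Such an edge can be any edge of $G$ that does not have both ends in $B$. Writing $e_B=e(G[V(B)])$, we get
$$Z_\infty(G)-Y_G\equiv\sum_Bd(B)\big(1-(e(G)-e_B)q\big)\pmod{q^8},\tag{14}$$
where $B$ runs over all subgraphs of $G$ that are blocks.

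Applying (14) to the rows of the table in turn gives, modulo $q^8$,
$$d(K_3)\equiv d(K_4^-)\equiv-q^6+q^7,\qquad d(C_4)\equiv2q^6-2q^7,\qquad d(K_4)\equiv0.$$
By Theorem C, $d(B)\equiv(-1)^{e(B)}\nu(B)q^7$ if $v(B)=5$, and $d(B)\equiv0$ if $v(B)\ge6$.

Since $Y_G=1-e(G)q+O(q^2)$, equation (14) becomes
$$Z_\infty(G)/Y_G\equiv1+\sum_Bd(B)(1+e_Bq)\pmod{q^8}.$$
Group the terms by the vertex set of $B$.

- A triangle contributes $-q^6-2q^7$.
- An induced $C_4$ contributes $2q^6+6q^7$.
- An induced $K_4^-$ contributes $(d(C_4)+d(K_4^-))(1+5q)\equiv q^6+4q^7$.
- A $K_4$ contributes $(3d(C_4)+6d(K_4^-)+d(K_4))(1+6q)\equiv0$.
- The five-vertex sets together contribute $\eta q^7$.

Adding these contributions and using (9) proves Theorem D. ∎

**Example.** For $G=C_5$ we have $Y_G=(1-q)^5+q^5-q^4(1+q)^{-3}$, with $\tau=\sigma=\mu=0$ and $\eta=-5$. Theorem D gives $\Phi_G=1-q-q^4+q^7+O(q^8)$. This agrees with the known tail $\sum_{m\in\mathbb Z}(-1)^mq^{m(5m+3)/2}$ of the $(2,5)$ torus knot [AD1], which was not used in the proof.

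## References

[Ar] C. Armond, *The head and tail conjecture for alternating knots*, Algebr. Geom. Topol. 13 (2013), 2809–2826. Numbering as in arXiv:1112.3995.

[AD1] C. Armond and O. Dasbach, *Rogers–Ramanujan type identities and the head and tail of the colored Jones polynomial*, arXiv:1106.3948.

[AD2] C. Armond and O. Dasbach, *The head and tail of the colored Jones polynomial for adequate knots*, Proc. Amer. Math. Soc. 145 (2017), 1357–1367.

[Bi] N. Biggs, *Algebraic Graph Theory*, 2nd ed., Cambridge University Press, 1993.

[DL] O. Dasbach and X.-S. Lin, *On the head and the tail of the colored Jones polynomial*, arXiv:math/0604230.

[GL] S. Garoufalidis and T. T. Q. Lê, *Nahm sums, stability and the colored Jones polynomial*, Res. Math. Sci. 2 (2015); arXiv:1112.3905.

[GNV] S. Garoufalidis, S. Norin and T. Vuong, *Flag algebras and the stable coefficients of the Jones polynomial*, European J. Combin. 51 (2016). Numbering as in arXiv:1309.5867.

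[H1] M. Hajij, *The tail of a quantum spin network*, arXiv:1308.2369.

[H2] M. Hajij, *The colored Kauffman skein relation and the head and tail of the colored Jones polynomial*, J. Knot Theory Ramifications 26 (2017).

[Li] W. B. R. Lickorish, *An Introduction to Knot Theory*, Springer, 1997.

[MV] G. Masbaum and P. Vogel, *3-valent graphs and the Kauffman bracket*, Pacific J. Math. 164 (1994), 361–381.

[MT] B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.

[Tu] W. T. Tutte, *On dichromatic polynomials*, J. Combin. Theory 2 (1967), 301–320.

[Ya] S. Yamada, *A topological invariant of spatial regular graphs*, in Knots 90, de Gruyter, 1992, 447–454.
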